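\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\clconv}{\overline{conv}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Smat}{\mathbb S}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\vv}{\mathbf v}
\newcommand{\ve}{\mathbf e}
\newcommand{\cC}{\bar{\mathcal C}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title{Nonnegative Quadratics over Planar Semialgebraic Sets,\\ and Obstructions in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

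\begin{document}
\maketitle

\begin{abstract}
We study the cone of quadratic polynomials that are nonnegative on a set $S\subseteq\R^2$. Its nonsingular extreme rays are characterized by a count of contact orders. For every semialgebraic $S$, we show that this cone and the lifted convex hull of $S$ have semidefinite representations with blocks of size three. This block size is optimal, and $O(m^2)$ blocks suffice when $S$ is described by $m$ quadratic constraints. The restriction to the plane is necessary: for $n\ge3$, the lifted convex hull of $\{\vx\in\R^n_+\mid x_1x_2\le1\}$ has no semidefinite representation of any size, and neither does that of a ball with two intersecting linear cuts. We also determine, in every dimension, which intersections of two ellipsoids have a semidefinite representable lifted convex hull.
\end{abstract}

\section{Introduction}\label{sec:intro}

A quadratically constrained quadratic program (QCQP) with feasible region $S\subseteq\R^n$ becomes a convex problem once we can describe the closed lifted convex hull
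\[
\cC(S):=\clconv\left\{\begin{pmatrix}1\\ \vx\end{pmatrix}\begin{pmatrix}1\\ \vx\end{pmatrix}^{\!\top}\;\middle|\;\vx\in S\right\}.
\]
We call a convex set \emph{$d$-representable} if it is a linear image of the solution set of finitely many linear matrix inequalities (LMIs) of size at most $d$, and \emph{representable} if this holds for some $d$.

Representations of $\cC(S)$ have been found one geometry at a time. They are known for low-dimensional simplices and boxes \cite{AB10}, for a ball with non-intersecting linear cuts \cite{SZ03,BA13,BY15}, and for two balls \cite{KOY23}; further sets can be built by adding non-intersecting constraints \cite{JY24}. For two ellipsoids, the feasible region of the two-trust-region subproblem, the valid inequalities are known when $n=2$ \cite{YB16}, and successively stronger relaxations are available in general \cite{BA13,BA26}. On the negative side, the cone of $5\times5$ copositive matrices is not representable \cite{BKT26}, which rules out a simplex in $\R^4$.

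The work closest to ours is that of Zhang, Ouyang, and Yang. In \cite{ZOY1} they list the extreme rays of the cone of quadratics nonnegative on
\[
F:=\{\vx\in\R^2\mid x_1\ge0,\ x_2\ge0,\ x_1x_2\le1\}
\]
and deduce that $\cC(F)$ is representable. In \cite{ZOY2} they do the same for $[\frac12,2]^2\cap F$. Both papers are motivated by the problem, raised in \cite{ABP21}, of describing $\cC(S)$ for a box with bounds on $x_1x_2$. In this paper we treat all planar semialgebraic sets at once, and we show that representability fails with one more variable.

As in \cite{ZOY1}, we work on the dual side. We identify a quadratic $q$ on $\R^n$ with its homogenization and with its coefficient matrix in $\Smat^{n+1}$. The words \emph{rank}, \emph{indefinite}, and \emph{positive semidefinite} (PSD) always refer to this full matrix. Let $\widehat S$ be the closure of $S$ in the real projective space $\PP^n$, and put
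\[
\cN(S):=\{q\mid q\ge0\text{ on }S\},\qquad
\cK(S):=\cone\{\vy\vy^\top\mid[\vy]\in\widehat S\}.
\]
The same notation is used for subsets of $\PP^n$. These closed cones are dual to each other, $\cN(S)=\cN(\widehat S)$, and $\cC(S)=\cK(S)\cap\{Y\mid Y_{00}=1\}$. The class of $d$-representable cones is closed under sums, intersections, linear maps, and duality, and if one of $\cC(S)$, $\cK(S)$, $\cN(S)$ is $d$-representable, then so are the others \cite[Section~1]{Sch21}.

Let $q\in\cN(S)$ vanish at $\vz\in\widehat S$. Working in an affine chart around $\vz$, define the \emph{contact order} $m_q(\vz)$ as the least integer $m\ge1$ such that, for some $c>0$,
\[
q(\vx)\ge c\|\vx-\vz\|^m\qquad\text{for all }\vx\in\widehat S\text{ near }\vz.
\]
If there is no such integer, put $m_q(\vz)=\infty$. Let $m(q)$ be the sum of the contact orders over all zeros of $q$ in $\widehat S$.

\begin{theorem}\label{thm:rays}
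Let $S\subseteq\R^2$ have nonempty interior. Every extreme ray of $\cN(S)$ is spanned by a product of two affine functions or by a nonsingular indefinite quadratic. If $q\in\cN(S)$ is nonsingular and indefinite, then the smallest face of $\cN(S)$ containing $q$ has dimension $\max\{1,6-m(q)\}$. In particular, $q$ spans an extreme ray if and only if $m(q)\ge5$.
\end{theorem}

For $S=F$, the lifted tangent and bitangent rays of \cite[Theorem~1.1]{ZOY1} have contact orders $1+1+1+2$ and $1+2+2$, respectively, once the zeros at infinity are counted.

Our principal result is that the extreme rays can always be organized into finitely many small LMIs.

\begin{theorem}\label{thm:plane}
For every nonempty semialgebraic set $S\subseteq\R^2$, the sets $\cC(S)$ and $\cN(S)$ are $3$-representable. They are not $2$-representable if $S$ has nonempty interior. If $S$ is a Boolean combination of $m$ quadratic inequalities, then $O(m^2)$ LMIs of size at most three suffice.
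\end{theorem}

No convexity, boundedness, or non-intersection assumption is made. For quadratic constraints the representation is explicit. It covers every box with lower and upper bounds on $x_1x_2$ and every intersection of ellipses.

Our second result shows that Theorem~\ref{thm:plane} holds in no higher dimension, even for the constraints that define $F$.

\begin{theorem}\label{thm:space}
Let $n\ge3$.
\begin{enumerate}
\item The lifted convex hull of $F_n:=\{\vx\in\R^n_+\mid x_1x_2\le1\}$ is not representable.
\item Let $\ell_1,\ell_2$ be affine functions with linearly independent gradients and a common zero in the open unit ball. The lifted convex hull of $\{\vx\mid\|\vx\|\le1,\ \ell_1(\vx)\ge0,\ \ell_2(\vx)\ge0\}$ is not representable.
\item Let $E_i=\{\vx\mid g_i(\vx)\ge0\}$, $i=1,2$, where the $g_i$ are strictly concave quadratics. Suppose that the interiors of these ellipsoids meet and that neither contains the other. Then $\cC(E_1\cap E_2)$ is representable if and only if $g_2-\lambda g_1$ is a product of two affine functions for some $\lambda\in\R$.
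\end{enumerate}
\end{theorem}

Constant factors are allowed in part~3, so it includes the two-ball case of \cite{KOY23}. For a generic pair of overlapping ellipsoids, part~3 says that no semidefinite relaxation of finite size is exact for all objectives, whatever auxiliary variables it uses.

Section~\ref{sec:plane} deduces Theorem~\ref{thm:plane} from a decomposition of $S$ into cells with simple extreme rays. Section~\ref{sec:space} proves Theorem~\ref{thm:space}. The analysis of extreme rays, which gives Theorem~\ref{thm:rays} and the decomposition, is postponed to Section~\ref{sec:rays}. Section~\ref{sec:conclusion} contains concluding remarks. Standard facts about semialgebraic sets and Puiseux series are used without comment; see \cite{BCR}.

\section{Main results: valid inequalities and a semidefinite representation of $\cC(S)$}\label{sec:plane}

Since $\cN(S_1\cup S_2)=\cN(S_1)\cap\cN(S_2)$, we may cut $\widehat S$ into finitely many pieces and treat each in its own affine chart. In this section we describe pieces whose valid inequalities can be recognized on the boundary.

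\subsection{Valid inequalities on a cell}

A \emph{cell} is a set which, in some affine chart of $\PP^2$, has the form
\[
P=\{(x,y)\mid a\le x\le b,\ f(x)\le y\le g(x)\}.
\]
Here $a<b$, the functions $f,g$ are semialgebraic and continuous on $[a,b]$, and on $(a,b)$ they are analytic with $f<g$. The \emph{sides} of $P$ are the lower and upper \emph{arcs}, which are the graphs of $f$ and $g$, and at most two vertical segments. The \emph{vertices} are the endpoints of the arcs. Let $\ve$ be the point at infinity of the vertical lines, so that $q(\ve)$ is the coefficient of $y^2$ in $q$. Let $V(P)$ consist of $\ve$ and the vertices. We call $P$ \emph{regular} if
\begin{enumerate}
\item[(R1)] no solid ellipse contained in $P$ contains a vertex of $P$, and
\item[(R2)] every non-PSD quadratic spanning an extreme ray of $\cN(P)$ is nonpositive at some point of $V(P)$.
\end{enumerate}

The following theorem is proved in Section~\ref{sec:rays}.

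\begin{theorem}[Decomposition into regular cells]\label{thm:cells}
If $S\subseteq\R^2$ is semialgebraic, then $\widehat S$ is the union of finitely many regular cells and a semialgebraic set of dimension at most one. If $S$ is a Boolean combination of $m$ quadratic inequalities, then $\widehat S$ is the union of $O(m^2)$ points, segments, conic arcs, and regular cells whose sides are segments or conic arcs.
\end{theorem}

We also need a projective form of the boundary property used in \cite{ZOY1,ZOY2}.

\begin{lemma}[Boundary property]\label{lem:boundary}
Let $P\subseteq\PP^2$ be closed and $q\in\cN(\partial P)$. Then the set $\{q<0\}$ is either disjoint from $P$ or contained in $\inte P$.
\end{lemma}

\begin{proof}
In suitable coordinates, $q(\vy)=\|\vy_+\|^2-\|\vy_-\|^2$, where $\vy=(\vy_+,\vy_-,\vy_0)$. Shrinking $\vy_+$ and $\vy_0$ to zero joins each point of $\{q<0\}$, within this set, to the projective subspace $\{\vy_+=0,\vy_0=0\}$. Hence $\{q<0\}$ is connected, and it misses $\partial P$.
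\end{proof}

\begin{proposition}\label{prop:formula}
For every regular cell $P$,
\begin{equation}\label{eq:formula}
\cN(P)=\Smat^3_++\sum_{\vv\in V(P)}\{q\in\cN(\partial P)\mid q(\vv)\le0\}.
\end{equation}
\end{proposition}

\begin{proof}
The cone $\cN(P)$ is closed and pointed, so it is generated by its extreme rays. By (R2), each of them lies in a summand on the right.

Conversely, suppose that $q\in\cN(\partial P)\setminus\cN(P)$. By Lemma~\ref{lem:boundary}, $\{q<0\}$ is a nonempty subset of $P$, hence bounded. Therefore $q$ is strictly convex, $q(\ve)>0$, and $\{q\le0\}$ is a solid ellipse in $P$. By (R1), $q$ is also positive at the vertices. Thus $q$ lies in none of the cones indexed by $V(P)$, and every summand is contained in $\cN(P)$.
\end{proof}

A decomposition of this type, into $\Smat^3_+$ and cones of quadratics vanishing at a vertex, was obtained in \cite{ZOY2} for the set $[\frac12,2]^2\cap F$. What we add is the point $\ve$ and the fact that every planar semialgebraic set can be cut into pieces for which \eqref{eq:formula} holds.

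\subsection{A semidefinite representation of $\cC(S)$}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Scheiderer \cite{Sch24} proved that the closed convex hull of a one-dimensional semialgebraic subset of $\R^k$ is $(1+\lfloor k/2\rfloor)$-representable. Taking $k=5$, we see that $\cN(\Gamma)$ is $3$-representable for every semialgebraic $\Gamma\subseteq\PP^2$ of dimension at most one. By \eqref{eq:formula}, $\cN(P)$ is $3$-representable for every regular cell $P$. Intersecting over the pieces in Theorem~\ref{thm:cells} proves the first assertion.

Averkov \cite{Ave19} proved that, if $S\subseteq\R^n$ has nonempty interior, then any representation of the cone of polynomials of degree at most $2d$ nonnegative on $S$ needs an LMI of size at least $\binom{n+d}{n}$. The case $n=2$, $d=1$ is the second assertion.

For quadratic constraints, the theorem of \cite{Sch24} is not needed. A segment or conic arc $\Gamma$ has a parameterization $[\gamma(t)]$, $t\in[0,1]$, by polynomials of degree at most two. By the Markov--Luk\'acs theorem, $q\in\cN(\Gamma)$ if and only if
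\begin{equation}\label{eq:arc}
q(\gamma(t))=(1,t,t^2)\,A\,(1,t,t^2)^\top+t(1-t)\,(1,t)\,B\,(1,t)^\top
\end{equation}
for some $A\in\Smat^3_+$ and $B\in\Smat^2_+$. By \eqref{eq:formula} and \eqref{eq:arc}, each of the $O(m^2)$ pieces contributes a bounded number of LMIs. After restricting the blocks to faces so that the system is strictly feasible, conic duality gives a representation of $\cK(S)$, and hence of $\cC(S)$, with $O(m^2)$ blocks of size at most three.
\end{proof}

\section{Obstructions in higher dimensions}\label{sec:space}

In this section we prove Theorem~\ref{thm:space}. As in Scheiderer's counterexamples to the Helton--Nie conjecture \cite{Sch18}, we turn a representation into sum-of-squares (SOS) certificates and pass to lowest-order terms. We do this at boundary points, where fractional powers appear. Sums of squares with fractional exponents are also the obstruction used in \cite{BKT26}.

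\subsection{SOS certificates and their limits}

For a vector space $U$ of functions, let $\Sigma U^2$ be the set of sums of squares of members of $U$. The second part of the next lemma is the factorization theorem of \cite{GPT13,Sch18}; we include its short proof.

\begin{lemma}\label{lem:factor}
Let $S\subseteq\R^n$ be semialgebraic and let $\cN(S)$ be representable.
\begin{enumerate}
\item If $g\in\cN(S)$, then $\cN(\widehat S\cap\{g=0\})$ is representable.
\item There is a finite-dimensional space $U$ of semialgebraic functions on $S$ such that $q|_S\in\Sigma U^2$ for every $q\in\cN(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from $\cK(\widehat S\cap\{g=0\})=\cK(S)\cap\{Y\mid g\bullet Y=0\}$.

For the second, write $\cC(S)=\pi(L\cap\Smat^k_+)$ with $L$ an affine subspace and $\pi$ linear. After passing to a face of $\Smat^k_+$, we may assume that $L$ contains a positive definite matrix. Choose semialgebraically a preimage $Z(\vx)\in L\cap\Smat^k_+$ of the lift of each $\vx\in S$. For $q\in\cN(S)$, strong duality gives $B\succeq0$ and $c\ge0$ with $q\bullet\pi(Z)=B\bullet Z+c$ on $L$. Hence $q(\vx)=\|B^{1/2}Z(\vx)^{1/2}\|_F^2+c$. Let $U$ be spanned by $1$ and the entries of $Z(\vx)^{1/2}$.
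\end{proof}

By a \emph{Laurent series} in $(\xi,\eta)$ we mean a convergent power series divided by a monomial, viewed as a function of small $\xi,\eta>0$. The following is a form of the Abhyankar--Jung theorem \cite{PR12}.

\begin{lemma}\label{lem:puiseux}
Let $U$ be a finite-dimensional space of semialgebraic functions of $(t,s)\in(0,c)^2$. There are integers $d,M\ge1$ such that
\begin{enumerate}
\item every member of $U$ is a Laurent series in $\bigl(t^{1/d},(s/t^M)^{1/d}\bigr)$;
\item for all but finitely many $t_0\in(0,c)$, every member of $U$ is, near $(t_0,0)$, a convergent power series in $(t-t_0,s^{1/d})$ divided by a power of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may increase $M$ and replace $d$ by a multiple, so it is enough to treat one function $\varphi$. It satisfies $H(t,s,\varphi)=0$ for a squarefree polynomial $H$. Choose a nonzero polynomial $\Delta(t,s)$ that is divisible by the leading coefficient and the discriminant of $H$ in its last variable, and off whose zero set $\varphi$ is continuous. Write $\Delta=s^k(\Delta_0(t)+s\Delta_1(t,s))$ with $\Delta_0\not\equiv0$.

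If $M$ exceeds the order of $\Delta_0$ at $0$, then $\Delta(t,t^Mv)$ is a monomial in $(t,v)$ times a unit near the origin. If $\Delta_0(t_0)\ne0$, then $\Delta$ is $s^k$ times a unit near $(t_0,0)$. Thus the complex roots of $H$ form a finite unramified covering of a bidisc with $\{tv=0\}$, respectively $\{s=0\}$, removed. Put $d=(\deg H)!$. The covering becomes trivial when $t$ and $v$, respectively $s$, are replaced by $d$th powers. The roots are then holomorphic, and they become bounded when multiplied by the leading coefficient. So each is a power series divided by a monomial in the replaced variables. By continuity, $\varphi$ is one of the roots.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $U$ be a finite-dimensional space of Laurent series in $(\xi,\eta)$, and let $\alpha,\beta>0$. Suppose that $\varphi_\delta\in\Sigma U^2$ and that $\varphi_\delta(\delta^\alpha\xi,\delta^\beta\eta)\to\varphi(\xi,\eta)$ as $\delta\downarrow0$, for all $\xi,\eta>0$. Then $\varphi$ is a sum of squares of Laurent polynomials in $(\xi,\eta)$.
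\end{lemma}

\begin{proof}
Give $\xi,\eta$ the weights $\alpha,\beta$. Choose a basis $u_1,\dots,u_N$ of $U$ adapted to the filtration by weighted order. The lowest-order parts $\psi_i$ of the $u_i$ are then linearly independent Laurent polynomials, of weighted degrees $o_i$. The vector $\Psi_\delta:=(\delta^{-o_i}u_i(\delta^\alpha\xi,\delta^\beta\eta))_i$ tends pointwise to $\Psi:=(\psi_i)_i$, and
\[
\varphi_\delta(\delta^\alpha\xi,\delta^\beta\eta)=\Psi_\delta^\top B_\delta\Psi_\delta\qquad\text{with }B_\delta\succeq0.
\]
Evaluating at $N$ points where the values of $\Psi$ form a basis of $\R^N$ shows that $B_\delta$ stays bounded. Any limit point $B\succeq0$ gives $\varphi=\Psi^\top B\Psi$.
\end{proof}

We will also use the fact that, if $\varphi=\sum_jp_j^2$ with real Laurent polynomials $p_j$, then the exponents of each $p_j$ lie in half the Newton polygon of $\varphi$ \cite{Rez78}.

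\subsection{Corners}

The first obstruction occurs at a corner of a region on a quadric surface.

\begin{proposition}[The corner obstruction]\label{prop:corner}
Let $k(t,s)$ be a PSD binary quadratic form with $k(1,0)=1$, and let $Q_k:=\{(t,s,z)\mid t\ge0,\ s\ge0,\ z=k(t,s)\}$. Then $\cN(Q_k)$ is not representable.
\end{proposition}

\begin{proof}
Suppose that it is. Take $U$ from Lemma~\ref{lem:factor}, regard its members as functions of $(t,s)$, and take $d,M$ from Lemma~\ref{lem:puiseux}. Let $\kappa$ be the maximum of $k$ on $[0,1]^2$. For $\delta,\eps\in(0,1)$, put
\[
\ell_\delta:=\frac t\delta+\frac s{\delta^{M+1}}-1,\qquad
q_{\delta,\eps}:=\ell_\delta^2+2\eps\frac z{\delta^2}\ell_\delta+\kappa^2\eps^2.
\]
This quadratic is nonnegative on $Q_k$. That is clear where $\ell_\delta\ge0$. Where $\ell_\delta<0$, we have $t,s\le\delta$, so $0\le z/\delta^2\le\kappa$ and $q_{\delta,\eps}\ge(\ell_\delta+\eps z/\delta^2)^2$.

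Replace $(t,s)$ by $(\delta t,\delta^{M+1}s)$, which multiplies both variables in Lemma~\ref{lem:puiseux}(1) by $\delta^{1/d}$, and let $\delta\downarrow0$. By Lemma~\ref{lem:limit}, for every $\eps$ the polynomial
\[
f_\eps:=\ell^2+2\eps t^2\ell+\kappa^2\eps^2,\qquad\ell:=t+s-1,
\]
is a sum of squares of Laurent polynomials in $t^{1/d},s^{1/d}$. Note that $d$ does not depend on $\eps$. By the Newton polygon, $f_\eps\in\Sigma\mathcal U^2$, where
\[
\mathcal U:=\operatorname{span}\{t^\alpha s^\beta\mid\alpha,\beta\in\tfrac1d\mathbb Z_{\ge0},\ \alpha+\beta\le\tfrac32,\ \alpha+2\beta\le2\}.
\]

We claim that any $p\in\mathcal U$ vanishing on the segment $I:=\{t,s\ge0,\ \ell=0\}$ is a scalar multiple of $\ell$. Put $t=\tau^d$ and $s=\sigma^d$. The only monomial of $\mathcal U$ with $\beta\ge1$ is $s$, so $p-c\ell$ has degree less than $d$ in $\sigma$ for some $c\in\R$. It vanishes on an arc of the irreducible curve $\tau^d+\sigma^d=1$, so it is zero.

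Write $\mathcal U=\R\ell\oplus\mathcal U'$. By the claim, the supremum on $I$ is a norm on $\mathcal U'$. Write $f_\eps=\sum_j(c_j\ell+p_j)^2$ with $p_j\in\mathcal U'$ and at most $\dim\mathcal U$ terms. On $I$ we have $\sum_jp_j^2=\kappa^2\eps^2$, so the coefficients of the $p_j$ are $O(\eps)$. Therefore
\[
2\eps t^2\ell=\ell\Bigl(\bigl(\textstyle\sum_jc_j^2-1\bigr)\ell+2\sum_jc_jp_j\Bigr)+O(\eps^2).
\]
Dividing by $2\eps$ and letting $\eps\downarrow0$ shows that $t^2\ell$ lies in the finite-dimensional, hence closed, space $\ell\,\mathcal U$. But $t^2\notin\mathcal U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}, parts 1 and 2]
We have $\widehat F_n=\{[\vy]\mid\vy\ge0,\ y_1y_2\le y_0^2\}$. The zero set in $\widehat F_n$ of the valid quadratic $y_0^2-y_1y_2+y_4^2+\dots+y_n^2$ is the closure of
\[
\{[t:t^2:1:s:0:\dots:0]\mid t,s\ge0\}.
\]
Up to a permutation of coordinates this is $\widehat Q_k$ with $k=t^2$. Part~1 follows from Lemma~\ref{lem:factor}(1) and Proposition~\ref{prop:corner}.

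For part~2, choose a three-dimensional affine subspace $A$ through the given common zero on which the gradients of $\ell_1,\ell_2$ remain independent. The valid quadratic $1-\|\vx\|^2+\dist(\vx,A)^2$ cuts out the part of the two-dimensional sphere in $A$ on which $\ell_1,\ell_2\ge0$. In $A$, the line $\ell_1=\ell_2=0$ meets the sphere in two points. Let $w=0$ and $z=0$ be the tangent planes at these points, with $w,z\ge0$ on the ball. In the projective coordinates $[w:\ell_1:\ell_2:z]$ the sphere is $wz=k(\ell_1,\ell_2)$ with $k$ positive definite, and we can scale $z$ so that $k(1,0)=1$. The set cut out is then $\widehat Q_k$, and we conclude as before.
\end{proof}

\subsection{Two ellipsoids}

Two ellipsoids in general position produce no corner. The second obstruction comes instead from the torsion of their common edge.

\begin{proposition}[The edge obstruction]\label{prop:edge}
Let $E_1,E_2\subseteq\R^3$ be ellipsoids whose boundaries meet transversally at $\vx^*$, and let $S:=\partial E_1\cap E_2$. If $\cN(S)$ is representable, then the curve $\Gamma:=\partial E_1\cap\partial E_2$ is planar near $\vx^*$.
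\end{proposition}

\begin{proof}
Suppose that $\Gamma$ is not planar near $\vx^*$. It is analytic, and its curvature is nonzero because it lies on an ellipsoid. Hence its torsion has only isolated zeros. Take $U$ from Lemma~\ref{lem:factor}. Near $\vx^*$, a suitable affine function $t$ and the function $s=g_2$ are coordinates on $\partial E_1$, and $S=\{s\ge0\}$. Choose a point of $\Gamma$ at which the torsion is nonzero and Lemma~\ref{lem:puiseux}(2) applies.

There are affine coordinates $(x,y,z)$ centered at this point in which $\Gamma$ is given by $y=x^2+O(x^3)$ and $z=\gamma(x)=x^3+O(x^4)$. By strict concavity of $g_1$, the tangent plane of $\partial E_1$ does not contain the $y$-axis. So $\partial E_1$ is locally a graph $y=\psi(x,z)=x^2+O(|x|^3+|z|)$. After replacing $(x,z)$ by $(-x,-z)$ if necessary, $S$ is locally the part of this graph where $u:=z-\gamma(x)\ge0$. Since $t$ is analytic in $(x,u)$ and $s$ is $u$ times a positive analytic function, the members of $U$ are Laurent series in $(x,u^{1/d})$.

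Let $T_\delta(x,y,z):=(x/\delta,y/\delta^2,z/\delta^3)$. As $\delta\downarrow0$, every limit of points of $T_\delta S$ belongs to $S_0:=\{(x,x^2,x^3+u)\mid u\ge0\}$. Consider
\[
q:=(z-x)^2+(z-xy)-(xz-y^2)+2(x^2-y).
\]
Its quadratic part is $(z-\frac32x)^2+(y-\frac12x)^2+\frac12x^2$, so $q$ is coercive. On $S_0$ it equals
\[
f(x,u):=(u+x^3-x)^2+u(1-x).
\]
This is nonnegative for $u\ge0$. That is clear if $x\le1$, and if $x>1$, then $(u+x^3-x)^2\ge4u(x^3-x)\ge u(x-1)$. By coercivity, $\eps_\delta:=\max\{0,-\min_{T_\delta S}q\}$ tends to zero.

The quadratic $(q+\eps_\delta)\circ T_\delta$ belongs to $\cN(S)$, and its value at the point of $S$ with coordinates $(\delta x,\delta^3u)$ tends to $f(x,u)$. By Lemma~\ref{lem:limit} and the Newton polygon, $f=\sum_jp_j^2$, where each $p_j$ is a finite linear combination of monomials $x^iu^\alpha$ with $i\in\mathbb Z_{\ge0}$, $\alpha\ge0$, and $i+3\alpha\le3$.

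Let $a_j(x)$ be the coefficient of $u^{1/2}$ in $p_j$; it has degree at most one. For $x\in\{-1,0,1\}$ we have $f(x,u)=(1-x)u+u^2$. At these three values of $x$, therefore, $p_j(x,u)=O(u^{1/2})$ and $\sum_ja_j(x)^2=1-x$. Both sides have degree at most two, so they agree for all $x$. This is impossible for $x>1$.
\end{proof}

For the converse direction of part~3 we need one positive result. Let $E=\{g\ge0\}$ be an ellipsoid and let $\cL:=\{\vy\mid y_0\ge0,\ g(\vy)\ge0\}$ be the second-order cone over it. Identify affine functions with their coefficient vectors, and recall the relaxation of \cite{BA13},
\[
\cR_E(\ell_1,\ell_2):=\{Y\succeq0\mid g\bullet Y\ge0,\ Y\ell_1\in\cL,\ Y\ell_2\in\cL,\ \ell_1^\top Y\ell_2\ge0\}.
\]
By part~2, it is in general not exact for $E\cap\{\ell_1,\ell_2\ge0\}$. It becomes exact when the opposite wedge is added. The proof follows the rank-one arguments of \cite{SZ03,BA13}.

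\begin{proposition}[Double wedges]\label{prop:wedge}
For all affine functions $\ell_1,\ell_2$,
\[
\cK(E\cap\{\ell_1\ell_2\ge0\})=\cR_E(\ell_1,\ell_2)+\cR_E(-\ell_1,-\ell_2).
\]
\end{proposition}

\begin{proof}
Write $\cK$ for the left side. Each generator of $\cK$ lies in one of the two summands. By symmetry, it remains to show that $Y\in\cK$ whenever $Y$ spans an extreme ray of $\cR_E(\ell_1,\ell_2)$. Put $\vz_i:=Y\ell_i$ and $\alpha_i:=\ell_i^\top Y\ell_i$.

Suppose first that some $\vz_i$, say $\vz_1$, lies on $\partial\cL$, so that $g(\vz_1)=0$. Let $Y':=Y-\vz_1\vz_1^\top/\alpha_1$, or $Y':=Y$ if $\vz_1=0$. The subtracted term lies in $\cK$, since $\ell_1(\vz_1)\ge0$ and $\ell_2(\vz_1)\ge0$. Moreover, $Y'\succeq0$, $Y'\ell_1=0$, and $g\bullet Y'\ge0$. By \cite{SZ03}, a PSD matrix with $g\bullet Y'\ge0$ can be written as $\sum_j\vy_j\vy_j^\top$ with all $g(\vy_j)\ge0$. Here $\ell_1(\vy_j)=0$, so $Y'\in\cK$.

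Now suppose that $\vz_1,\vz_2\in\inte\cL$. Let $r$ be the rank of $Y$, and let $a\le2$ be the number of active linear inequalities. Every symmetric matrix that has range in that of $Y$ and satisfies the active constraints with equality is a two-sided feasible direction. Extremality gives $r(r+1)/2-a\le1$. If $r=1$, then $Y\in\cK$. Otherwise $r=2$, $g\bullet Y=0$, and $\ell_1^\top Y\ell_2=0$. The last equation gives $Y=\vz_1\vz_1^\top/\alpha_1+\vz_2\vz_2^\top/\alpha_2$. Then $g\bullet Y>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}, part 3]
Suppose that $g_2-\lambda g_1=\ell_1\ell_2$. Comparing quadratic parts in a direction along which $\ell_1$ is constant gives $\lambda>0$. Hence
\[
E_1\cap E_2=\bigl(E_1\cap\{\ell_1\ell_2\ge0\}\bigr)\cup\bigl(E_2\cap\{\ell_1\ell_2\le0\}\bigr),
\]
and Proposition~\ref{prop:wedge} gives the representation
\[
\cK(E_1\cap E_2)=\cR_{E_1}(\ell_1,\ell_2)+\cR_{E_1}(-\ell_1,-\ell_2)+\cR_{E_2}(\ell_1,-\ell_2)+\cR_{E_2}(-\ell_1,\ell_2).
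\]

Conversely, suppose that $\cC(E_1\cap E_2)$ is representable. The hypotheses imply that $g_2$ takes both signs on $\partial E_1$. Let $\Pi$ be a two-dimensional plane through a point of each sign. On the ellipse $\Pi\cap\partial E_1$, the function $g_2$ is a binary quartic with at least two sign changes, so it has a simple zero $\vx^*$. The gradients of $g_1|_\Pi$ and $g_2|_\Pi$ at $\vx^*$ are linearly independent.

Let $A\supset\Pi$ be any three-dimensional affine subspace. Apply Lemma~\ref{lem:factor}(1) to the valid quadratic $g_1+\dist(\cdot,A)^2$, and then apply Proposition~\ref{prop:edge} in $A$. We find that, near $\vx^*$, the curve $A\cap\partial E_1\cap\partial E_2$ lies in a plane. In that plane $g_2$ vanishes on an arc of the ellipse $g_1=0$, so it equals $\lambda_Ag_1$ for some $\lambda_A$. Hence $(g_2-\lambda_Ag_1)|_A$ has an affine factor, and its rank is at most two.

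Each $\lambda_A$ is a root of the cubic $\det\bigl((g_2-\lambda g_1)|_\Pi\bigr)$. For each root $\lambda$, the vectors $\vv\in\R^n$ such that $g_2-\lambda g_1$ has rank at most two on $\Pi+\R\vv$ form an algebraic set. These finitely many sets cover $\R^n$, so one of them is $\R^n$. Fix that $\lambda$ and put $G:=g_2-\lambda g_1$.

Since $G|_\Pi$ has a zero with nonzero gradient, it is indefinite. Thus the linear span of $\{1\}\times\Pi$ contains a two-dimensional subspace $B$ on which $G$ is indefinite. If $\vy$ is $G$-orthogonal to $B$, then $G$ has rank at most two on $B+\R\vy$, so $G(\vy)=0$. Hence $G$ is indefinite of rank two, that is, a product of two affine functions.
\end{proof}

\section{Extreme rays of $\cN(S)$}\label{sec:rays}

We first prove Theorem~\ref{thm:rays}. We then turn to Theorem~\ref{thm:cells}: a count of zeros reduces (R2) to the exclusion of one contact pattern, which we exclude first for conic arcs and then for short semialgebraic arcs.

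\subsection{Contact orders and extremality}

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
A PSD quadratic of rank at least two is a sum of nonproportional squares, and no nonzero member of $\cN(S)$ is negative semidefinite. Quadratics of rank one, and indefinite ones of rank two, are products of affine functions. This proves the first assertion.

The smallest face containing $q$ spans the space
\begin{equation}\label{eq:face}
L_q:=\{r\mid |r|\le cq\text{ on }\widehat S\text{ for some }c>0\},
\end{equation}
where forms are evaluated on unit vectors. By compactness, membership in $L_q$ can be checked near each zero $\vz\in\widehat S$ of $q$. Let $q$ be nonsingular and indefinite. Near $\vz$ there are analytic coordinates $(\sigma,\tau)$, centered at $\vz$, with $\tau=q$. Write $r=\rho(\sigma)+\tau r_1(\sigma,\tau)$, and let $k$ be the order of $\rho$ at $0$.

If $\rho\equiv0$, then $r$ is a multiple of $q$. Otherwise, $r=O(q)$ on $\widehat S$ near $\vz$ if and only if $|\sigma|^k=O(\tau)$ there. This fails for $k=0$. For $k\ge1$ it is equivalent to $(|\sigma|+\tau)^k=O(\tau)$, that is, to $k\ge m_q(\vz)$. Thus $r\in L_q$ if and only if the restriction of $r$ to the conic $\{q=0\}$ vanishes to order at least $m_q(\vz)$ at each $\vz$. Restriction to the conic maps $\Smat^3$ onto the five-dimensional space of binary quartics, with kernel $\R q$. Hence $\dim L_q=1+\max\{0,5-m(q)\}$.
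\end{proof}

For a product of affine functions, extremality is decided by the condition $\dim L_q=1$ in \eqref{eq:face}. We do not claim a contact count in that case.

\subsection{Zeros of an extreme ray on a cell}

Call $q$ \emph{exceptional} for a cell $P$ if it violates (R2), that is, if it spans an extreme ray of $\cN(P)$, is not PSD, and is positive on $V(P)$. Since $q(\ve)>0$, we may scale $q$ and write
\[
q=(y-\lambda(x))^2+D(x),
\]
where $\lambda$ is affine and $D$ has degree at most two and takes a negative value. The restriction of $q$ to a side is positive at the endpoints, so it has finitely many zeros, each of even multiplicity. Zeros are always counted with multiplicity.

\begin{lemma}[Contact patterns]\label{lem:pattern}
If $q$ is exceptional for $P$, then one of the following holds.
\begin{enumerate}
\item One arc of $P$ carries at least six zeros of $q$.
\item $D=-\kappa(x-x_L)(x-x_R)$ with $\kappa>0$ and $a\le x_L<x_R\le b$. Both branches of the hyperbola $q=0$ meet $P$, and one arc carries at least four zeros over an interval $I\in\{[a,x_L],[x_R,b]\}$. On $I$, we have $\lambda\ge g$ if this is the upper arc and $\lambda\le f$ if it is the lower arc.
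\end{enumerate}
\end{lemma}

\begin{proof}
The zeros of $q$ in $P$ lie over $J:=\{x\in[a,b]\mid D(x)\le0\}$. This set has at most two components, and it has two only if $D$ has the form in the second alternative.

Let $I$ be a component of positive length. On a dense subset of $I$ we have $q(x,\lambda(x))=D(x)<0$, so $\lambda(x)\notin(f(x),g(x))$ for all $x\in I$. By connectedness, either $\lambda\ge g$ on $I$ or $\lambda\le f$ on $I$. In the first case $q(x,\cdot)$ is strictly decreasing on $[f(x),g(x)]$, so the zeros over $I$ lie on the upper arc. In the second they lie on the lower arc. A component that is a single point must be $\{a\}$ or $\{b\}$, because $D$ takes a negative value. It contributes at most one double zero, on a vertical side. Thus each component of $J$ contributes zeros to at most one side.

Suppose that the sides carry at most four zeros in total. Then some quadratic $r\notin\R q$ has the same zeros, with at least the same multiplicities, and $|r|\le cq$ on $\partial P$ for some $c$. For small $\eps>0$, both $q\pm\eps r$ lie in $\cN(\partial P)$. Like $q$, they are negative at some point outside $P$. By Lemma~\ref{lem:boundary} they lie in $\cN(P)$, contrary to extremality.

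Hence there are at least six zeros. If they lie on one side, the first alternative holds. Otherwise both components of $J$ contribute, one of them contributes at least four zeros, and the second alternative holds.
\end{proof}

\subsection{The conic case}

\begin{proposition}[Cells bounded by conics]\label{prop:conic}
Let $\mathcal G$ be a finite set of nonconstant affine functions and nonsingular quadratics, such that $\partial_yG\in\mathcal G$ whenever $G\in\mathcal G$ and $\partial_yG$ is nonconstant. Let $P$ be a cell such that each of its arcs lies in the zero set of a member of $\mathcal G$, and no member vanishes in $\inte P$. Then $P$ is regular.
\end{proposition}

\begin{proof}
Suppose that a solid ellipse $E\subseteq P$ contains a vertex, say $\vv=(a,g(a))$. The tangent of $E$ at $\vv$ is vertical, so $g(x)-g(a)\ge c\sqrt{x-a}$ near $a$ for some $c>0$. The upper arc therefore lies on a nonsingular conic $G=0$ with $\partial_yG(\vv)=0$. The coefficient of $y^2$ in $G$ is nonzero, since otherwise $G$ would vanish on the line $x=a$. So $\partial_yG=0$ is a nonvertical line through $\vv$. It enters $\inte E$, a contradiction. This proves (R1).

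Suppose that $q$ is exceptional. By Lemma~\ref{lem:pattern}, one arc carries at least four zeros. This arc is not a segment, so it lies on a nonsingular conic $G=0$, and we may assume $G>0$ on $\inte P$. On this conic $q$ is a nonzero binary quartic with two double zeros, possibly coincident. Let $\ell=0$ be the chord or tangent through them. Then $q=\mu\ell^2+\nu G$ with $\mu>0$.

At one of these zeros, $\nabla q=\nu\nabla G$, and $\nabla G$ points into $P$. Hence $\nu\ge0$, and $\nu>0$ because $q$ is not PSD. Thus $q$ is a sum of two nonproportional members of $\cN(P)$, a contradiction.
\end{proof}

\subsection{The general case}

For a general arc, we compare the arc with the hyperbola by means of a classical fact going back to Monge: along a conic, $(y'')^{-2/3}$ is a polynomial in $x$ of degree at most two.

\begin{proposition}[Short cells]\label{prop:short}
Let $f,g$ be semialgebraic functions with finite values and finite right derivatives at $0$, and with $f<g$ for small $x>0$. Assume that, for small $x>0$, $f$ lies on or above the tangent to $g$ at $0$ if $g''>0$, and $g$ lies on or below the tangent to $f$ at $0$ if $f''<0$. Then the cell $P$ between $f$ and $g$ over $[0,b]$ is regular for all sufficiently small $b>0$.
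\end{proposition}

\begin{proof}
Both functions are given by convergent Puiseux series. We will shrink $b$ finitely many times, each time in a way that depends only on $f$ and $g$. To begin with, assume that $f,g$ are analytic on $(0,b]$, and that each of $f'',g''$ is identically zero or nowhere zero there.

Both arcs have finite slopes at both ends, whereas an ellipse in $P$ through a vertex would have a vertical tangent there. As in Proposition~\ref{prop:conic}, this proves (R1).

The restrictions of quadratics to an arc form a space of Puiseux series of dimension at most six. Choose a basis with distinct leading exponents. The Wronskians of its initial segments have nonzero leading terms, so for small $b$ they do not vanish on $(0,b]$. The basis is then an extended Chebyshev system \cite[Chapter~XI]{KS66}, and a nonzero restriction has at most five zeros in $(0,b]$.

Suppose now that $q$ is exceptional. The first alternative of Lemma~\ref{lem:pattern} has just been excluded, so the second holds. By symmetry, assume that the upper arc carries at least four zeros over $I$. At each of them $D<0$, since a zero with $D=0$ would be simple. Put $h:=\lambda-\sqrt{-D}$. Since $\lambda\ge g$ on $I$ and
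\[
q(x,g(x))=(h-g)(\lambda+\sqrt{-D}-g),
\]
we have $h\ge g$ on $I$, and $h-g$ has at least four zeros in the interior of $I$. Differentiation shows that $h''>0$ and that $(h'')^{-2/3}$ equals
\[
p(x):=\kappa'(x-x_L)(x-x_R)\qquad\text{for some }\kappa'>0.
\]

Let $t_1\le t_2$ be the first and last zeros of $h-g$ in $I$. At both of them $h''\ge g''$. If $t_1<t_2$, then $h-g$ is not convex on $[t_1,t_2]$, so $h''<g''$ somewhere in between. If $t_1=t_2$, then $h''-g''$ is nonnegative near $t_1$ and vanishes at $t_1$. In either case $g''>0$ at some point, and hence on $(0,b]$. Put
\[
w:=(g'')^{-2/3},\qquad W:=p-w.
\]
In both cases $W(t_1)\le0$, and $W$ has a nonnegative local maximum at some $\xi\in[t_1,t_2]$. Thus
\begin{equation}\label{eq:xi}
w(\xi)\le p(\xi),\qquad w'(\xi)=p'(\xi),\qquad w''(\xi)\ge p''(\xi)>0.
\end{equation}
For small $b$, each of $w',w'',w'''$ is identically zero or nowhere zero on $(0,b]$. By \eqref{eq:xi}, $w$ is convex. We distinguish two cases.

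First, suppose that $w'(0+)$ is finite. Then $w(0+)>0$, for otherwise $w=O(x)$ and $g''\ge cx^{-3/2}$ with $c>0$, contrary to the finiteness of $g'(0)$. For small $b$, therefore, $w>b|w'|$ on $(0,b]$. Convexity of $p$ and \eqref{eq:xi} give the contradiction
\[
0=p(x_L)\ge p(\xi)-b|p'(\xi)|\ge w(\xi)-b|w'(\xi)|>0.
\]

Second, suppose that $w'(0+)=-\infty$. Then $w'<0$, and $w''$ is unbounded near $0$, so $w'''<0$. By \eqref{eq:xi}, $p'(\xi)<0$, which means that $I=[0,x_L]$. Since $W'''>0$ and $W''(\xi)\le0$, the function $W$ is concave on $(0,\xi]$. Since $W'(\xi)=0$, it is nondecreasing there. Hence $W\le W(t_1)\le0$ on $(0,t_1]$. In other words, $h-g$ is convex on $[0,t_1]$.

Let $T_h$ and $T_g$ be the tangents to $h$ and $g$ at $0$. The convex function $h-g$ has value and derivative zero at $t_1$, so its tangent $T_h-T_g$ has nonpositive slope and is nonpositive at $t_1$. Thus $T_h\le T_g$ on $[t_1,\infty)$. The left branch of the hyperbola lies on or above its tangent $T_h$, so the right branch lies strictly below $T_h$. The right branch is contained in $\{x\ge x_R\}$, and therefore it lies strictly below $T_g$. By hypothesis $f\ge T_g$, so this branch misses $P$. This contradicts Lemma~\ref{lem:pattern} and proves (R2).
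\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
Let $\vz\in\widehat S$. Choose an affine chart with origin $\vz$ in which no half-branch of $\partial\widehat S$ at $\vz$ has a vertical tangent. Take a rectangle $[-b,b]\times[-c,c]$ with $c$ small and $b$ small relative to $c$. Inside it, $\partial\widehat S\setminus\{\vz\}$ consists of finitely many graphs over $(0,b]$ or $[-b,0)$, each with finite slope at $0$. Add their tangent lines at the origin and the lines $y=\pm c$. For small $b$, distinct graphs do not meet away from $x=0$, and they divide the two halves of the rectangle into cells.

Because the tangent lines were added, each cell satisfies the hypothesis of Proposition~\ref{prop:short}, after a reflection $x\mapsto-x$ for the left half. Shrinking $b$ makes all the cells regular. The interior of each cell misses $\partial\widehat S$. Hence the part of $\widehat S$ in the rectangle is the union of some of these cells and a semialgebraic set of dimension at most one. Finitely many such rectangles cover the compact set $\widehat S$.

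Now let $S$ be described by $m$ quadratics. Cover $\PP^2$ by the three squares $\{[\vy]\mid|y_j|\le|y_i|\text{ for all }j\}$, $i=0,1,2$. In the chart of one square, let $\mathcal G$ consist of the equations of the following curves: the lines and nonsingular conics on which the given quadratics vanish; two lines through each isolated zero; the sides of the square; the line $y_0=0$, if it is visible; and the lines $\partial_yG=0$ for the conics $G$.

These $O(m)$ curves have $O(m^2)$ intersection points and points of vertical tangency. From each such point, draw a vertical segment in both directions until it meets another curve. This vertical decomposition \cite{SA95} divides the square into $O(m^2)$ points, open edges, and open cells, each of which is contained in $S$ or disjoint from $S$. The closed cells are regular by Proposition~\ref{prop:conic}. The closures of the pieces contained in $S$, taken over the three squares, have union $\widehat S$.
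\end{proof}

\section{Conclusions}\label{sec:conclusion}

The lifted convex hull of every semialgebraic subset of $\R^n$ is representable if and only if $n\le2$, and the same threshold holds within the single family $\{\vx\in\R^n_+\mid x_1x_2\le1\}$. In the plane, blocks of size three suffice because a quadratic can touch a suitable cell in only a few ways. In dimension three, a corner or a nonplanar edge on a quadric surface can rule out every finite representation. For two overlapping, non-nested ellipsoids in dimension at least three, a representation exists exactly when their pencil contains a product of affine functions.

Two questions are left open. For planar sets defined by polynomials of higher degree, our compactness argument gives no explicit bound on the number of blocks. We also do not classify all quadratically constrained sets in $\R^3$ whose lifted convex hull is representable.

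\end{document}
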